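\documentclass[10pt,leqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{notations}[thm]{Notations}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Fb}{\overline{\mathbb F}_p}
\newcommand{\m}{{\bf m}}
\newcommand{\p}{{\bf p}}
\newcommand{\sO}{\mathcal O}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Kos}{\operatorname{Kos}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

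\title[The second coefficient and $\Q$-Cartier divisors]
{The second coefficient of the Hilbert-Kunz function detects $\Q$-Cartier divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for a normal singularity $R$ over $\Fb$, the homomorphisms $\tau_I:\Cl(R)\to\R$ of Huneke-McDermott-Monsky vanish simultaneously on exactly the numerically $\Q$-Cartier classes. In particular, an isolated or strongly $F$-regular singularity is $\Q$-Gorenstein if and only if the second coefficient of the Hilbert-Kunz function vanishes for every ideal. This is the converse of a theorem of Kurano.

We also prove that (1) every rational linear form on the numerical class group is some $\tau_I$, up to a positive multiple, and (2) the numerical equivalence of divisors defined by perfect complexes coincides with the one defined by curves. Hence every Cohen-Macaulay singularity over $\Fb$ which is isolated or strongly $F$-regular, and is not $\Q$-factorial, carries a counterexample of Dutta-Hochster-McLaughlin type.

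The proof uses a result on the action of Frobenius on $K$-theory with supports. It does not use resolution of singularities.
\end{abstract}

\maketitle

\section{Introduction}

Let $(R,\m)$ be a Noetherian local ring of dimension $d$ and characteristic $p>0$, and let $I$ be an $\m$-primary ideal. For $q=p^e$, write $I^{[q]}$ for the Frobenius power of $I$. Monsky \cite{M} proved that $\ell(R/I^{[q]})=e_{HK}(I)q^d+O(q^{d-1})$. For normal rings there is a second term, and it is governed by the divisor class group.

\begin{thm}[Huneke-McDermott-Monsky \cite{HMM}]\label{hmm}
Suppose $R$ is excellent and normal, with perfect residue field. There are a real number $\beta(I)$ and a homomorphism $\tau_I:\Cl(R)\to\R$ such that
$$\ell(R/I^{[q]})=e_{HK}(I)q^d+\beta(I)q^{d-1}+O(q^{d-2})$$
and, for every finitely generated torsion free module $M$ of rank $r$ and divisor class $c(M)$,
$$\ell(M/I^{[q]}M)=r\,\ell(R/I^{[q]})+\tau_I(c(M))q^{d-1}+O(q^{d-2}).$$
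\end{thm}

Kurano \cite{Ku2} proved that $\beta(I)=0$ if $R$ is $\Q$-Gorenstein. In fact $\beta(I)=-\tau_I(K_R)/2$ (see \cite{CK} and Lemma~\ref{beta}). For the coordinate ring of a toric pair, Mondal and Trivedi \cite{MT} wrote $\beta(\m)$ as the integral of a density function, and asked for the homomorphism on the class group in that case. Mondal \cite{Mo} then determined $\tau_\m$ for projectively normal toric pairs. These formulas concern particular rings and ideals. They leave open the general question of what the second coefficients measure. For instance, can they all vanish on a ring which is not $\Q$-Gorenstein?

The question has a homological counterpart. If $I$ has finite projective dimension, then $\tau_I(D)$ is an intersection multiplicity of $R/I$ with the divisor $D$, which Serre's vanishing theorem would lead one to expect to be zero. Dutta, Hochster and McLaughlin \cite{DHM} found a module for which such a multiplicity is nonzero, on the cone $xy=zw$. Levine \cite{Le} and Roberts-Srinivas \cite{RS} explained this by $K$-theory, and the latter treated cones over smooth projective varieties. Kurano \cite{Ku1} called a cycle \emph{numerically trivial} if it pairs to zero with all perfect complexes having finite length homology, and studied this relation for such cones. Dao and Kurano \cite{DK} showed that the phenomenon of \cite{DHM} occurs on every three dimensional isolated hypersurface singularity which has a desingularization and is not factorial.

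We answer both questions for all normal singularities over $\Fb$, in every dimension. A divisor $D$ is \emph{numerically $\Q$-Cartier} if its pullback to a regular alteration can be corrected by exceptional divisors so as to have degree zero on every curve in the closed fibre (Definition~\ref{num}). Let $N(R)$ be the quotient of $\Cl(R)_\Q$ by these classes. It is a finite dimensional vector space. For a bounded complex $P$ of finite free modules with finite length homology, and a height one prime $\p$, put
$$\la P,\p\ra=\lim_{e\to\infty}\chi(F^{e*}P\otimes R/\p)/q^{d-1},$$
where $F$ is the Frobenius map, and extend this linearly to divisors.

\begin{mainthm}
Let $R$ be the henselization of the local ring at a closed point of a normal variety of dimension $d\geq2$ over $\Fb$. For a Weil divisor $D$ on $\Spec R$ the following are equivalent.
\begin{enumerate}
\item $\tau_I(D)=0$ for every $\m$-primary ideal $I$.
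\item $\la P,D\ra=0$ for every $P$, that is, $D$ is numerically trivial in the sense of Kurano.
\item $D$ is numerically $\Q$-Cartier.
\item There are an integer $m>0$, a divisor $B$ and a constant $C$ such that, for every $j\in\Z$, the divisor $B+jmD$ is linearly equivalent to an effective divisor of multiplicity at most $C$.
\end{enumerate}
If $R$ is strongly $F$-regular, or if $D$ is $\Q$-Cartier on the punctured spectrum, then these are also equivalent to
\begin{enumerate}
\item[(5)] $D$ is $\Q$-Cartier.
\end{enumerate}
Moreover, every linear form $N(R)\to\Q$ has a positive multiple which equals $\tau_I$ for some $\m$-primary ideal $I$. If $R$ is Cohen-Macaulay, then $I$ can be chosen of finite projective dimension.
\end{mainthm}

This has the following two consequences.

\begin{cor}\label{cor1}
With $R$ as above, $\beta(I)=0$ for all $\m$-primary ideals $I$ if and only if $K_R$ is numerically $\Q$-Cartier. If $R$ is an isolated singularity or is strongly $F$-regular, this holds if and only if $R$ is $\Q$-Gorenstein.

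If $K_R$ is not numerically $\Q$-Cartier, then $\beta(I)$ is unbounded above and below. For Cohen-Macaulay $R$ this is already so on ideals of finite projective dimension.
\end{cor}

\begin{cor}\label{cor2}
Let $R$ as above be Cohen-Macaulay, and let $\p$ be a height one prime which is not numerically $\Q$-Cartier. Then there are $\m$-primary ideals $I$ and $I'$ of finite projective dimension with
$$\chi(R/I,R/\p)<0<\chi(R/I',R/\p),$$
where $\chi=\sum(-1)^i\ell(\operatorname{Tor}_i)$. If $R$ is an isolated singularity or is strongly $F$-regular, this applies to every $\p$ which is not $\Q$-Cartier.
\end{cor}

Henselization does not change $\m$-primary ideals, their Hilbert-Kunz functions or their projective dimensions, and it does not change whether a given divisor is $\Q$-Cartier. So the criteria apply equally to the local ring of the variety itself.

The implications $(3)\Rightarrow(4)\Rightarrow(1)\Rightarrow(2)$ are proved over every algebraically closed field of characteristic $p$. The implication $(2)\Rightarrow(3)$ is false over large fields (Example~\ref{bigfield}). We do not know whether $(1)\Rightarrow(3)$ holds in general over such fields.

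The main point is $(2)\Rightarrow(3)$. We start with a $1$-cycle in the closed fibre of an alteration, which is orthogonal to the exceptional divisors but not to $D$, and we descend it to a perfect complex over $R$. The obstruction lies in the $K$-theory of an exceptional locus of dimension at most $d-1$, which is in general singular and reducible. We show that the part of the obstruction on which Frobenius acts by $p^{d-1}$ is determined by its degrees on the components (Theorem~\ref{key}). These degrees are zero. The rest of the obstruction is killed by a polynomial in Frobenius, which only rescales the pairing with divisors.

The idea of producing complexes from an exact sequence in $K$-theory is that of \cite{Le} and \cite{RS}. The use of alterations together with flattening follows Kelly's work \cite{Ky} on negative $K$-theory.

The plan of the paper is this.

Section~2 fixes notation and defines the pairing between perfect complexes and cycles.

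Section~3 shows that the pairing with any perfect complex over $R$ is a homomorphism $\tau_I$.

Section~4 does not involve Hilbert-Kunz functions. It contains the result on $K$-theory with supports.

Section~5 proves the Main Theorem.

Section~6 deduces the corollaries and gives examples, including the toric pairs of \cite{MT}. Three auxiliary lemmas are proved in the appendix.

\section{Divisors, perfect complexes and Frobenius}

\begin{notations}\label{n1}
\begin{enumerate}
\item $k$ is an algebraically closed field of characteristic $p>0$, and $(R,\m)$ is the henselization of the local ring at a closed point of a normal $k$-variety of dimension $d\geq2$. Thus $R$ is an excellent, $F$-finite, normal domain and is a quotient of a regular local ring. We put $X=\Spec R$ and $n=d-1$.
\item For a Weil divisor $D=\sum a_\p\p$, the module $R(D)$ consists of $0$ and the rational functions $g$ with $\operatorname{div}(g)+D\geq0$. The sign convention is $c(R(D))=[D]$. We put $\mult(D)=\sum a_\p e(R/\p)$.
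\item An \emph{$R$-scheme} means a scheme $Y$ projective over $X$. Its closed fibre is $Y_\m$, and $F$ is its absolute Frobenius map.
\item A \emph{regular alteration} of an integral $R$-scheme $T$ is a projective, surjective, generically finite map $W\to T$ with $W$ regular and integral. One exists by de Jong's theorem \cite{dJ}: descend $T$ to a variety over an \'etale neighbourhood of the point, alter that variety, change base to $R$, and take a component dominating $T$.
\item $A_i(Y)=K_i(Y\text{ on }Y_\m)\otimes\Q$ is rational $K$-theory with supports in the closed fibre \cite{TT}. In particular $A_0(Y)$ is the rational Grothendieck group of perfect complexes on $Y$ which are acyclic outside $Y_\m$.
\end{enumerate}
\end{notations}

Fix a regular alteration $f:W\to X$ such that $\m\sO_W$ is invertible. Since $X$ is normal, $f$ is finite and flat over an open set $U$ whose complement has codimension at least two. A prime divisor on $W$ is \emph{exceptional} if it does not meet $f^{-1}(U)$. There are finitely many of these. For a divisor $D$ on $X$, let $f^*D$ be the closure of the flat pullback of $D|_U$.

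\begin{defn}\label{num}
$D$ is \emph{numerically $\Q$-Cartier} if there is an exceptional $\Q$-divisor $\Theta$ such that $f^*D+\Theta$ has degree zero on every curve in $W_\m$.
\end{defn}

When $f$ is birational this is the notion of \cite{BFFU}. The quotient $N(R)$ of $\Cl(R)_\Q$ by these classes is a subquotient of the rational N\'eron-Severi group of $W_\m$, so it has finite dimension.

Let $\Gamma$ be the space of rational $1$-cycles $\gamma$ on $W_\m$ which have degree zero on every exceptional divisor. A linear form which vanishes on the common kernel of finitely many linear forms is a combination of them. Hence $D$ is numerically $\Q$-Cartier if and only if $\gamma\cdot f^*D=0$ for all $\gamma\in\Gamma$. It follows that
\begin{equation}\label{dual}
\text{every linear form on $N(R)$ is $D\mapsto\gamma\cdot f^*D$ for some $\gamma\in\Gamma$.}
\end{equation}

Now let $Y$ be an $R$-scheme. For $\xi\in A_0(Y)$ and a coherent sheaf $M$ put
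$$\chi(\xi,M)=\sum_i(-1)^i\ell\big(H^i(Y,\xi\otimes^LM)\big).$$
This is a bilinear pairing on $A_0(Y)\times G_0(Y)_\Q$. The projection formula gives
\begin{equation}\label{proj}
\chi(F^*\xi,u)=\chi(\xi,F_*u)\quad\text{and}\quad\chi(g^*\xi,u)=\chi(\xi,g_*u)
\end{equation}
for a map $g$ of $R$-schemes. The first formula uses that $k$ is perfect.

If $T\subseteq Y$ is integral of dimension $j$, then $F_*\sO_T$ has rank $p^j$ on $T$. So $F_*$ acts by $p^j$ on the $j$-th quotient of the filtration of $G_0(Y)_\Q$ by dimension. Therefore
$$G_0(Y)_\Q=\bigoplus_jG^{(j)},\qquad F_*=p^j\text{ on }G^{(j)},$$
and the sheaves of dimension at most $j$ span $\bigoplus_{i\leq j}G^{(i)}$. This decomposition is compatible with proper pushforward.

\begin{defn}
For an $n$-cycle $z=\sum a_TT$ on $Y$, let $[z]$ be the component of $\sum a_T[\sO_T]$ in $G^{(n)}$. For $\xi\in A_0(Y)$ put $\la\xi,z\ra=\chi(\xi,[z])$.
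\end{defn}

By (\ref{proj}) we have
\begin{equation}\label{pair}
\la F^*\xi,z\ra=p^n\la\xi,z\ra\quad\text{and}\quad\la g^*\xi,z\ra=\la\xi,g_*z\ra.
\end{equation}
Moreover, if $M$ has dimension at most $n$ and its associated $n$-cycle is $z$, then
\begin{equation}\label{asym}
\chi(F^{e*}\xi,M)=\la\xi,z\ra q^n+O(q^{n-1}).
\end{equation}
For $Y=X$ this is the pairing of the introduction. It equals the local Chern character $\operatorname{ch}_n(\xi)\cap z$ (see \cite{Ro}), which is the pairing used in \cite{Ku1}.

\section{Ideals attached to perfect complexes}

In this section a \emph{complex} is a bounded complex of finite free $R$-modules with finite length homology, indexed homologically. The reductions in the next lemma are adapted from arguments of Roberts-Srinivas \cite{RS} and Smoke \cite{Sm} for modules over Cohen-Macaulay rings.

\begin{lemma}\label{short}
For every complex $P$ there is a complex $P'$, concentrated in degrees $0,\ldots,d$, such that $H_0(P')=R/I$ for an $\m$-primary ideal $I$, and $\la P',D\ra=\la P,D\ra$ for all $D$.
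\end{lemma}

\begin{proof}
If ${\bf y}$ is a system of parameters, then $F^{e*}\Kos({\bf y})=\Kos({\bf y}^q)$ has Euler characteristic zero against every module of dimension less than $d$. So $\la\Kos({\bf y}),D\ra=0$, and we may change the class of $P$ by Koszul complexes.

\vspace{5pt}
\noindent{\bf Claim.} Given $u_1,\ldots,u_r\in H_a(P)$, there are a system of parameters ${\bf y}$ and chain maps $\psi_j:\Kos({\bf y})[a]\to P$ such that $\psi_j(1)$ represents $u_j$.

\noindent\underline{Proof of the claim}: Fix a system of parameters ${\bf x}$. Evaluation at $1$ gives the natural map
$$\varinjlim_t\Hom(\Kos({\bf x}^t),P)=R\Gamma_\m(P)\longrightarrow P.$$
It is a quasi-isomorphism, since $P$ has finite length homology. Take ${\bf y}={\bf x}^t$ with $t$ large. This proves the claim.

\vspace{5pt}
Suppose $P$ lies in degrees $[a,b]$. Apply the claim to generators of $H_a(P)$, and take the cone of $\Kos({\bf y})[a]^{\oplus r}\to P$. The cone has $H_a=0$. So it is homotopy equivalent to a complex in degrees $[a+1,\max(b,a+d+1)]$. Repeating this, we reach a complex in degrees $[a',a'+d]$ with $a'$ even. After an even shift we may assume that $P$ lies in degrees $[0,d]$. After adding a Koszul complex we may assume that $H_0(P)\neq0$.

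Suppose $H_0(P)$ is generated by $u_1,\ldots,u_r$ with $r\geq2$. Choose ${\bf y}$, $\psi_1$ and $\psi_2$ as in the claim. Let $\epsilon_1,\ldots,\epsilon_d$ be the basis of $\Kos({\bf y})_1$, and let $\iota_j$ be contraction with the dual basis vector $\epsilon_j^*$. Each $\iota_j$ anticommutes with the Koszul differential. Hence $\varphi=\psi_1\iota_1+\psi_2\iota_2$ satisfies $\partial\varphi=-\varphi\partial$. So
$$P'=P\oplus\Kos({\bf y}),\qquad\partial(u,w)=(\partial u+\varphi(w),\,\partial w)$$
is a complex in degrees $[0,d]$, and it is an extension of $\Kos({\bf y})$ by $P$.

The boundary of $\epsilon_j$ gives the relation $u_j=-y_j\cdot1$ in $H_0(P')$, for $j=1,2$. So $H_0(P')$ is generated by the $r-1$ elements $1,u_3,\ldots,u_r$. It is nonzero, since it maps onto $R/({\bf y})$. The lemma follows by induction on $r$.
\end{proof}

\begin{prop}\label{ideal}
For every complex $P$ there is an $\m$-primary ideal $I$ with $\tau_I(D)=\la P,D\ra$ for all $D$. If $R$ is Cohen-Macaulay, then $I$ can be chosen of finite projective dimension.
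\end{prop}

\begin{proof}
By Lemma~\ref{short} we may assume that $P$ lies in degrees $[0,d]$ and that $H_0(P)=R/I$. If $R$ is Cohen-Macaulay, then $P$ is a resolution of $R/I$ by the acyclicity lemma.

Let $M$ be $R$ or $R(D)$, and put $G=F^{e*}P$. Then $H_0(G\otimes M)=M/I^{[q]}M$. We bound the other homology modules by an argument of Roberts \cite{Ro}. Since $G\otimes M\simeq G\otimes R\Gamma_\m(M)$, we have
$$\ell(H_i(G\otimes M))\leq\sum_j\ell\big(H_{i+j}(G\otimes H^j_\m(M))\big).$$
If $i\geq1$, only the terms with $j<d$ contribute.

Write $R$ as a quotient of a regular local ring $S$. Then $H^j_\m(M)$ is the Matlis dual of $N_j=\operatorname{Ext}_S^{\dim S-j}(M,S)$. The module $M$ is free at the primes of height at most one, so $\dim N_j\leq d-2$ for $j<d$. The complex $G\otimes H_\m^j(M)$ is the Matlis dual of $F^{e*}(\Hom(P,R))\otimes N_j$. By Lemma~\ref{seibert} its homology has length $O(q^{d-2})$. Hence
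$$\ell(M/I^{[q]}M)=\chi(F^{e*}P,M)+O(q^{d-2}).$$

If $D=\sum a_\p\p$, then $[R(D)]-[R]$ equals $\sum a_\p[R/\p]$ modulo classes of dimension less than $n$. So (\ref{asym}) gives
$$\ell(R(D)/I^{[q]}R(D))-\ell(R/I^{[q]})=\la P,D\ra q^{d-1}+O(q^{d-2}).$$
By Theorem~\ref{hmm}, $\tau_I(D)=\la P,D\ra$.
\end{proof}

\section{Frobenius on $K$-theory with supports}

Throughout this section $k=\Fb$. We use the following known results.

\begin{thm}\label{mv}
Let $\pi:Y'\to Y$ be a map of $R$-schemes which is an isomorphism outside a closed subscheme $Z\subseteq Y$, and let $Z'=\pi^{-1}(Z)$. Then there is an exact sequence, compatible with $F^*$,
$$\cdots\to A_{i+1}(Z')\to A_i(Y)\to A_i(Y')\oplus A_i(Z)\to A_i(Z')\to\cdots.$$
In particular $A_i(Y)=A_i(Y_{\rm red})$.
\end{thm}

Indeed, for schemes of characteristic $p$, the map from $K$-theory to homotopy $K$-theory is an equivalence after inverting $p$ (\cite{We}, \cite[\S9]{TT}). Homotopy $K$-theory of Noetherian schemes of finite dimension takes such a square to a homotopy cartesian square (Cisinski \cite{Ci}). Apply this to the given square and to its restriction to the punctured spectrum of $R$, and take homotopy fibres. The sequence is compatible with $F^*$ because Frobenius is an endomorphism of the square.

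\begin{thm}\label{fields}
Let $\kappa$ be a field of characteristic $p$. Then $K_i(\kappa)_\Q$ is the direct sum of the subspaces on which Frobenius acts by $p^w$, for $0\leq w\leq i$. Moreover $K_i(\Fb)_\Q=0$ for $i>0$.
\end{thm}

The first statement holds because Frobenius is the Adams operation $\psi^p$ (Kratzer \cite{Kr}) and the weights of $K_i(\kappa)$ are at most $i$ (Soul\'e \cite{So}). The second is due to Quillen \cite{Q1}.

\begin{defn}
Put $\Phi(t)=\prod_{w=0}^{n-1}(t-p^w)$. A $\Q[F^*]$-module is \emph{small} if each of its elements is killed by a power of $\Phi(F^*)$.
\end{defn}

Small modules are closed under submodules, quotients, extensions and direct sums. Note that $\Phi(p^n)\neq0$.

\begin{thm}\label{key}
Let $E$ be an $R$-scheme of dimension $r$, and let $i\geq0$ with $r+i\leq n$.
\begin{enumerate}
\item If $(r,i)\neq(n,0)$, then $A_i(E)$ is small.
\item If $r=n$, and $\xi\in A_0(E)$ satisfies $\la\xi,T\ra=0$ for every $n$-dimensional component $T$ of $E$, then $\Phi(F^*)^N\xi=0$ for some $N$.
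\end{enumerate}
\end{thm}

We first treat regular schemes.

\begin{lemma}\label{regular}
Theorem~\ref{key} holds if $E$ is regular and integral.
\end{lemma}

\begin{proof}
As $E$ is regular, $A_i(E)$ is the rational $K$-theory of the abelian category of coherent sheaves supported on $E_\m$. The functor $F^*$ is exact on this category and preserves supports. Filter the category by the codimension of the support. By localization and d\'evissage \cite{Q2}, $A_i(E)$ gets a finite $F^*$-stable filtration whose $c$-th quotient is a subquotient of
$$\bigoplus_{x\in E_\m,\ \dim\sO_{E,x}=c}K_i(k(x))_\Q.$$
Here $K_i(k(x))$ is identified with $K_i$ of the category of $\sO_{E,x}$-modules of finite length.

For a $k(x)$-vector space $V$ we have $F^*V=V\otimes_{k(x),F}\sO_{E,x}/\m_x^{[p]}$. This has a functorial filtration with $p^c$ quotients, each equal to $V\otimes_{k(x),F}k(x)$. So $F^*$ acts on the summand at $x$ as $p^c$ times the Frobenius of the field $k(x)$.

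By Theorem~\ref{fields} the eigenvalues on this summand are $p^{c+w}$ with $0\leq w\leq i$. We have $c+w\leq r+i\leq n$. If $c+w=n$, then $r+i=n$ and $c=r$. In that case $x$ is a closed point, $k(x)=\Fb$, and the summand is zero unless $i=0$. This proves (1).

Let $(r,i)=(n,0)$, and let $\Lambda\subseteq A_0(E)$ be the span of the classes of closed points. We have just seen that $A_0(E)/\Lambda$ is small. Since $E$ is connected and proper over a henselian local ring, $E_\m$ is connected. So any two closed points are joined by a chain of curves in $E_\m$. On a smooth projective curve over $\Fb$ every divisor of degree zero is torsion. Hence $\Lambda$ is spanned by the class of a single point $x$. By (\ref{asym}), $\la[k(x)],E\ra=1$.

Now suppose $\la\xi,E\ra=0$. For some $N$ the class $\Phi(F^*)^N\xi$ lies in $\Lambda$. It pairs to zero with $E$ by (\ref{pair}), so it is zero.
\end{proof}

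\begin{lemma}\label{flat}
Let $E$ be a reduced $R$-scheme of dimension $r$. Let $V\to E$ be the disjoint union of regular alterations of the $r$-dimensional components of $E$. Let $U\subseteq E$ be an open set over which $V\to E$ is finite, flat and surjective, with $\dim(E\setminus U)<r$. Then there is a commutative square of $R$-schemes
$$\begin{array}{ccc}
V'&\stackrel{h}{\longrightarrow}&V\\
{\scriptstyle g}\downarrow&&\downarrow\\
Y&\stackrel{\pi}{\longrightarrow}&E
\end{array}$$
in which $\pi$ and $h$ are isomorphisms over $U$, the preimages of $U$ are dense in $Y$ and in $V'$, and $g$ is finite, flat and surjective.
\end{lemma}

\begin{proof}
By the flattening theorem \cite[5.2.2]{RG} there is a blowup $Y\to E$, with centre outside $U$, such that the strict transform $V'$ of $V$ is flat over $Y$. Replace $Y$ by the closure of $U$. Then $g$ is proper and flat, and it is finite and surjective over a dense open set. So it is finite and surjective.
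\end{proof}

\begin{proof}[Proof of Theorem~\ref{key}]
We use induction on $r$, the empty scheme being trivial. By Theorem~\ref{mv} we may assume that $E$ is reduced. Choose $V$ and $U$ as in Lemma~\ref{flat}; such a $U$ exists by generic flatness. Let $Z=E\setminus U$, and let $Z_Y$, $Z_V$, $Z_{V'}$ be its preimages. All four have dimension less than $r$. By induction, the modules
$$A_{i+1}(Z_Y),\qquad A_i(Z),\qquad A_i(Z_{V'})$$
are small. We make three observations.

(a) The kernel of $\pi^*:A_i(E)\to A_i(Y)$ is small. This follows from the exact sequence $A_{i+1}(Z_Y)\to A_i(E)\to A_i(Y)\oplus A_i(Z)$.

(b) The map $g^*:A_i(Y)\to A_i(V')$ is injective. Indeed $g_*g^*$ is multiplication by $[g_*\sO_{V'}]\in K_0(Y)_\Q$. This class is a unit, because its rank is nowhere zero and classes of rank zero are nilpotent.

(c) The cokernel of $h^*:A_i(V)\to A_i(V')$ is small. Indeed, by Theorem~\ref{mv}, the image of $h^*$ contains the kernel of $A_i(V')\to A_i(Z_{V'})$.

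In case (1), $A_i(V)$ is small by Lemma~\ref{regular}. So $A_i(V')$ is small by (c), and then $A_i(E)$ is small by (a) and (b).

In case (2), by (c) there are $N$ and $\omega\in A_0(V)$ with $\Phi(F^*)^Ng^*\pi^*\xi=h^*\omega$. Let $V_T$ be the component of $V$ lying over a component $T$ of $E$. By (\ref{pair}),
$$\la\omega,V_T\ra=\Phi(p^n)^N\deg(V_T/T)\la\xi,T\ra=0.$$
By Lemma~\ref{regular}, a power of $\Phi(F^*)$ kills $\omega$. So a power of $\Phi(F^*)$ kills $g^*\pi^*\xi$, and by (a) and (b) a power of it kills $\xi$.
\end{proof}

\section{Main theorem}

We return to the alteration $f:W\to X$ and the space $\Gamma$ of Section~2.

\begin{thm}\label{descend}
Let $k=\Fb$. For every $\gamma\in\Gamma$ there is $\alpha\in A_0(X)$ such that $\la\alpha,D\ra=\gamma\cdot f^*D$ for all divisors $D$.
\end{thm}

\begin{proof}
Write $\gamma=\sum a_CC$. Since $W$ is regular, $\xi_0=\sum a_C[\sO_C]$ is an element of $A_0(W)$. As in the proof of Lemma~\ref{regular}, $F^*$ multiplies classes of points by $p^d$, and $F^*\xi_0=p^n\xi_0+z$ for a combination $z$ of classes of points. Therefore
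$$\xi=\xi_0-\frac{z}{p^d-p^n}\quad\text{satisfies}\quad F^*\xi=p^n\xi.$$
By (\ref{proj}), $\xi$ pairs to zero with $G^{(j)}$ for $j\neq n$. In particular $\chi(\xi,M)=0$ if $\dim M<n$. For a prime divisor $\Theta$ on $W$, the Riemann-Roch theorem for curves gives
\begin{equation}\label{curve}
\chi(\xi,\sO_\Theta)=\chi(\xi,\sO_W)-\chi(\xi,\sO_W(-\Theta))=\gamma\cdot\Theta.
\end{equation}

Apply Lemma~\ref{flat} to $W\to X$ and the open set $U$ of Section~2. We get birational maps $\pi:Y\to X$ and $h:W'\to W$, and a finite flat map $g:W'\to Y$. Put
$$\eta=g_*h^*\xi\in A_0(Y).$$

Let $T\subset Y$ be integral of dimension $n$. The class $[T]$ equals $[\sO_T]$ modulo classes of smaller dimension, and $h_*g^*$ does not raise the dimension of a class. So the projection formula and (\ref{curve}) give
\begin{equation}\label{eta}
\la\eta,T\ra=\chi(\xi,h_*g^*[T])=\gamma\cdot(h_*g^*T),
\end{equation}
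where $h_*g^*T$ is the divisor on $W$ obtained by flat pullback and proper pushforward of cycles.

Let $Z=X\setminus U$ and $E=\pi^{-1}(Z)$, so that $\dim E\leq n$. If $T\subseteq E$, then $h_*g^*T$ is exceptional, and (\ref{eta}) is zero because $\gamma\in\Gamma$. By Theorem~\ref{key} there is $N$ such that $\Phi(F^*)^N\eta$ restricts to zero in $A_0(E)$. Apply Theorem~\ref{mv} to the element
$$(\Phi(F^*)^N\eta,\,0)\in A_0(Y)\oplus A_0(Z).$$
We get $\alpha'\in A_0(X)$ with $\pi^*\alpha'=\Phi(F^*)^N\eta$.

Let $D$ be a prime divisor on $X$, with strict transform $\tilde D\subset Y$. The divisors $h_*g^*\tilde D$ and $f^*D$ agree over $U$, so they differ by an exceptional divisor. By (\ref{pair}) and (\ref{eta}),
$$\la\alpha',D\ra=\la\pi^*\alpha',\tilde D\ra=\Phi(p^n)^N\,\gamma\cdot f^*D.$$
Take $\alpha=\alpha'/\Phi(p^n)^N$.
\end{proof}

In the next two lemmas $k$ is any algebraically closed field of characteristic $p$.

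\begin{lemma}\label{bounded}
If $D$ is numerically $\Q$-Cartier, then $D$ satisfies condition (4) of the Main Theorem.
\end{lemma}

\begin{proof}
Choose $m_0>0$ and an integral exceptional divisor $\Theta$ such that $L=\sO_W(m_0f^*D+\Theta)$ is numerically trivial on $W_\m$. Then $L^j$ is nef for every $j\in\Z$.

We use Fujita's vanishing theorem over a Noetherian base \cite[Theorem~1.5]{Ke}. It says that the higher cohomology of a sufficiently high power of an ample line bundle, twisted by any nef line bundle, vanishes, with a bound independent of the twist. By Castelnuovo-Mumford regularity there is therefore an ample line bundle $L_0$ such that $L_0\otimes L^j$ is globally generated for all $j\in\Z$.

Write $\m\sO_W=\sO_W(-H)$. Let $\Theta_j$ be the divisor of a section of $L_0\otimes L^j$ which does not vanish on any component of $H$, and put $D_j=f_*\Theta_j$. Then $D_j$ is effective and is linearly equivalent to $B+jmD$. Here $B$ is the pushforward of a divisor of $L_0$, and $m=m_0\deg f$.

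Segre classes are compatible with proper pushforward \cite[Proposition~4.2 and \S4.3]{Fu}. Applying this to each component of $\Theta_j$ gives
$$\mult(D_j)=\big(\sO_W(-H)^{d-2}\cdot(L_0\otimes L^j)\cdot H\big).$$
The right side is an intersection number on the projective $k$-scheme $H$, on which $L$ is numerically trivial. So it is independent of $j$.
\end{proof}

\begin{lemma}\label{vanish}
If $D$ satisfies (4), then $\tau_I(D)=0$ for every $\m$-primary ideal $I$.
\end{lemma}

\begin{proof}
Choose $s$ with $\m^s\subseteq I$. For a height one prime $\p$, the sequence $0\to\p\to R\to R/\p\to0$ gives
$$\ell(R/I^{[q]})\leq\ell(\p/I^{[q]}\p)+\ell(R/(\p+I^{[q]})).$$
The class of the module $\p$ is $-[\p]$. So Theorem~\ref{hmm} gives
$$\tau_I([\p])\leq e_{HK}(I,R/\p)\leq e(I,R/\p)\leq s^{d-1}e(R/\p).$$
Hence $\tau_I(D')\leq s^{d-1}\mult(D')$ for every effective divisor $D'$. By (4), the numbers $\tau_I(B)+jm\,\tau_I(D)$, for $j\in\Z$, are bounded above. This forces $\tau_I(D)=0$.
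\end{proof}

\begin{lemma}\label{punctured}
Let $k=\Fb$. If $D$ is numerically $\Q$-Cartier, and is $\Q$-Cartier on the punctured spectrum $X^\circ$, then $D$ is $\Q$-Cartier.
\end{lemma}

\begin{proof}
Take $L$ as in the proof of Lemma~\ref{bounded}, with $m_0D$ Cartier on $X^\circ$. Since $L_0\otimes L^j$ is globally generated for all $j\in\Z$, the bundle $L$ is numerically trivial on every fibre of $f$.

Over $X^\circ$, the bundle $L$ differs from the pullback of $\sO(m_0D)$ by an exceptional divisor, which is then numerically trivial on all fibres. This divisor is zero, by the negativity lemma \cite[Lemma~3.39]{KM} applied to the Stein factorization of $f$. So $L$ is trivial on every fibre over $X^\circ$. It is torsion on $W_\m$, being a numerically trivial line bundle on a projective scheme over $\Fb$.

By a theorem of Cascini and Tanaka \cite[Theorem~1.1]{CT}, in characteristic $p$ a line bundle which is semiample on every fibre of a projective morphism is relatively semiample. So some power $L^N$ is globally generated. The associated map to projective space contracts the connected scheme $W_\m$ to a point. Hence $L^N$ has a section with no zero on $W_\m$, and so with no zero on $W$. Pushing forward, $Nm_0\deg(f)D$ is principal.
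\end{proof}

The use of the Krull-Schmidt theorem in the next proof is borrowed from Polstra \cite{Po}.

\begin{lemma}\label{freg}
If $R$ is strongly $F$-regular and $D$ satisfies (4), then $D$ is $\Q$-Cartier.
\end{lemma}

\begin{proof}
We pass to the completion $\hat R$. It is strongly $F$-regular, multiplicities of divisors are unchanged, and $\Cl(R)\to\Cl(\hat R)$ is injective. We may take $C$ to be an integer.

Let $J_e$ be the ideal of elements $g$ for which the map $\hat R\to F^e_*\hat R$, $1\mapsto g$, does not split. These ideals decrease and have zero intersection. By Chevalley's lemma there is $e$ with $J_e\subseteq\m^{C+1}\hat R$. Fix this $e$, and let $q=p^e$.

Let $D'$ be effective with $\mult(D')\leq C$. By Lemma~\ref{order} there is $g\in\hat R(-D')$ outside $J_e$. Since $g\hat R(D')\subseteq\hat R$, the inclusion $\hat R\to F^e_*\hat R(D')$ splits.

Given $j\in\Z$, choose such a $D'$ linearly equivalent to $B-qjmD$. Tensor the split inclusion with $\hat R(jmD)$ and take reflexive hulls. We find that $\hat R(jmD)$ is a direct summand of
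$$F^e_*\hat R(D'+qjmD)\simeq F^e_*\hat R(B).$$
The last module does not depend on $j$. By the Krull-Schmidt theorem the modules $\hat R(jmD)$ fall into finitely many isomorphism classes. So the class of $D$ is torsion.
\end{proof}

\noindent\underline{Proof of the Main Theorem}: Every element of $A_0(X)$ has a positive multiple which is the class of a single complex. So Theorem~\ref{descend} and (\ref{dual}) give $(2)\Rightarrow(3)$. The implication $(1)\Rightarrow(2)$ is Proposition~\ref{ideal}, $(3)\Rightarrow(4)$ is Lemma~\ref{bounded}, and $(4)\Rightarrow(1)$ is Lemma~\ref{vanish}.

Condition (5) implies (1), because $\tau_I$ is a homomorphism to $\R$. Under either of the extra hypotheses, the converse follows from Lemma~\ref{punctured} or Lemma~\ref{freg}.

Finally, by (\ref{dual}) and Theorem~\ref{descend}, a linear form on $N(R)$ has a positive multiple of the form $\la P,-\ra$. By Proposition~\ref{ideal} this multiple is $\tau_I$ for an ideal $I$ of the required kind. $\hfill\Box$

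\begin{rmk}
Condition (1) does not mention $W$. So Definition~\ref{num} is independent of the choice of $W$. The assumption that $\m\sO_W$ is invertible can also be dropped from it. Indeed Theorem~\ref{descend} does not use this assumption, and condition (3) passes from $W$ to any regular alteration dominating $W$.
\end{rmk}

\section{Some consequences and examples}

\noindent\underline{Proof of Corollary~\ref{cor1}}: By Lemma~\ref{beta}, $\beta(I)=-\tau_I(K_R)/2$. So the first two assertions are the Main Theorem for $D=K_R$.

If $K_R$ is nonzero in $N(R)$, then there are linear forms on $N(R)$ of either sign on $K_R$. So there are ideals with $\beta(I)>0$ and with $\beta(I)<0$. Now use $\beta(I^{[q]})=q^{d-1}\beta(I)$. Frobenius powers of an ideal of finite projective dimension again have finite projective dimension, by the theorem of Peskine and Szpiro. $\hfill\Box$

\vspace{5pt}
\noindent\underline{Proof of Corollary~\ref{cor2}}: By (\ref{dual}), Theorem~\ref{descend} and the proof of Proposition~\ref{ideal}, there is an ideal $J$ with a finite free resolution $P$ of $R/J$ such that $\la P,\p\ra<0$. The complex $F^{e*}P$ resolves $R/J^{[q]}$. By (\ref{asym}),
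$$\chi(R/J^{[q]},R/\p)=\la P,\p\ra q^{d-1}+O(q^{d-2}).$$
This is negative for large $q$, so we take $I=J^{[q]}$. The ideal $I'$ is obtained in the same way from the opposite linear form. The last assertion follows from $(3)\Leftrightarrow(5)$. $\hfill\Box$

\begin{ex}[Toric pairs]
Let $(V,L)$ be a projectively normal toric pair over an algebraically closed field of characteristic $p$, and let $R$ be its coordinate ring, localized at the vertex. Then $R$ is Cohen-Macaulay and strongly $F$-regular, and $\Cl(R)=\Cl(V)/\Z L$. The ring is defined over $\Fb$, and lengths are unchanged by extension of the field. So the Main Theorem gives the following.
\begin{enumerate}
\item Every linear form $\Cl(V)_\Q/\Q L\to\Q$ is, up to a positive multiple, $\tau_I$ for an ideal $I$ of finite projective dimension.
\item $\beta(I)=0$ for all $I$ if and only if $K_V$ is $\Q$-linearly equivalent to a multiple of $L$.
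\end{enumerate}
For instance, let $V$ be the Hirzebruch surface $\mathbb F_a$ with $a\geq2$. Its canonical class is not proportional to an ample class. So for every polarization, $\beta$ takes both signs on ideals of finite projective dimension. We do not claim that these ideals are monomial or homogeneous.
\end{ex}

\begin{ex}[Cones]
Let $V$ be a smooth projective variety of positive dimension over $\Fb$, let $L$ be ample, and let $R$ be the section ring of $L$, localized at the vertex. This is an isolated singularity, which need not be Cohen-Macaulay. A numerically trivial line bundle on $V$ is torsion. So by Corollary~\ref{cor1}, $\beta(I)=0$ for all $I$ if and only if $K_V$ is numerically proportional to $L$.
\end{ex}

\begin{ex}[The role of the field]\label{bigfield}
Let $k$ be uncountable. Let $S_0\subset\mathbb P^3_k$ be a very general surface of large degree, with hyperplane class $h_0$. Then $\operatorname{Pic}(S_0)_\Q=\Q h_0$ by \cite{De}, and $b_2(S_0)>1$. Let $y\in S_0(k)$ be generic over a countable field of definition of $S_0$. The classes $[y]$ and $h_0^2$ are linearly independent in $CH_0(S_0)_\Q$. Otherwise Bloch's decomposition of the diagonal \cite[Appendix to Lecture~1]{Bl} would show that $b_2(S_0)$ equals the Picard number.

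Let $S$ be the blowup of $S_0$ at $y$, with exceptional curve $C$. Let $h=ah_0-bC$ be ample, so that $a,b>0$, and let $R$ be the henselization at the vertex of the section ring of $h$. The total space of $\sO_S(-h)$ gives a resolution $f:W\to X$ with exceptional divisor $S$. Since $C$ is not numerically proportional to $h$, the cone over $C$ is not numerically $\Q$-Cartier.

For a complex $P$, put $\gamma=\operatorname{ch}_2(f^*P)\cap[W]\in CH_1(S)_\Q$. Local Chern characters commute with proper pushforward and with intersection with Cartier divisors \cite[Chapter~18]{Fu}. So $\la P,D\ra=\gamma\cdot f^*D$ for all $D$, and
$$-h\cdot\gamma=\operatorname{ch}_2(f^*P)\cap[S]=0\quad\text{in }CH_0(S)_\Q,$$
because $f^*P|_S$ is pulled back from a point. Write $\gamma=uh_0+vC$. Pushing the last equation forward to $S_0$ gives $ua\,h_0^2+vb\,[y]=0$, so $\gamma=0$.

Thus every divisor satisfies (2), while the cone over $C$ does not satisfy (3).
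\end{ex}

\section{Appendix}

The first two lemmas are known (\cite{Ku2}, \cite{CK} and \cite{Se}). We include the short proofs.

\begin{lemma}\label{beta}
With Notations~\ref{n1}, $\beta(I)=-\tau_I(K_R)/2$.
\end{lemma}

\begin{proof}
For a height one prime $\p$, the module $F_*(R/\p)$ has rank $p^{d-1}$ over $R/\p$. Hence $c(F_*R(D))=c(F_*R)+p^{d-1}[D]$. The isomorphism $F_*\omega_R\simeq\Hom(F_*R,\omega_R)$ then gives
$$c(F_*R)+p^{d-1}K_R=p^dK_R-c(F_*R).$$
So $2c(F_*R)=(p^d-p^{d-1})K_R$. Theorem~\ref{hmm}, applied to $M=F_*R$, gives
$$\ell(R/I^{[pq]})=p^d\ell(R/I^{[q]})+\tau_I(c(F_*R))q^{d-1}+O(q^{d-2}).$$
Comparing the coefficients of $q^{d-1}$, we get $(p^{d-1}-p^d)\beta(I)=\tau_I(c(F_*R))$. The lemma follows.
\end{proof}

\begin{lemma}\label{seibert}
Let $P$ be a bounded complex of finite free $R$-modules with finite length homology, and let $N$ be a finitely generated module. Then $\ell(H_i(F^{e*}P\otimes N))=O(q^{\dim N})$ for every $i$.
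\end{lemma}

\begin{proof}
We use induction on $\dim N$. By a prime filtration we may assume $N=R/\p$. If $\p=\m$, the length is at most the rank of $P_i$.

Otherwise choose $x\in\m\setminus\p$ such that multiplication by $x$ on $P$ is null-homotopic. This is possible because the endomorphisms of $P$ up to homotopy form a module of finite length. Then $x^q$ is null-homotopic on $F^{e*}P$. So $H_i(F^{e*}P\otimes N)$ embeds in $H_i(F^{e*}P\otimes N/x^qN)$. The module $N/x^qN$ is filtered by $q$ copies of $N/xN$, and the induction hypothesis applies to $N/xN$.
\end{proof}

\begin{lemma}\label{order}
Let $D'$ be an effective divisor on $\Spec\hat R$. Then $\hat R(-D')$ is not contained in $\m^{\mult(D')+1}\hat R$.
\end{lemma}

\begin{proof}
Let $x_1,\ldots,x_d$ generate a reduction of $\m$. The ring $\hat R$ is finite over $S=k[[x_1,\ldots,x_d]]$. Let ${\bf n}$ be the maximal ideal of $S$. For a height one prime $\p$ of $\hat R$, write $\p\cap S=(g_\p)$. Then
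$$e(\hat R/\p)=e({\bf n},\hat R/\p)\geq e(S/(g_\p))=\operatorname{ord}_{\bf n}(g_\p).$$
If $D'=\sum a_\p\p$, then $g=\prod g_\p^{a_\p}$ lies in $\hat R(-D')$, and $\operatorname{ord}_{\bf n}(g)\leq\mult(D')$.

Every element of $\m^t\hat R\cap S$ is integral over ${\bf n}^t\hat R$, hence over ${\bf n}^t$. Since ${\bf n}^t$ is integrally closed, such an element lies in ${\bf n}^t$. So $g\notin\m^{\mult(D')+1}\hat R$.
\end{proof}

\end{document}
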